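\documentclass{amsart}

\usepackage{amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{maintheorem}{Theorem \ref{theorem: main}}
\newtheorem*{closedtheorem}{Theorem \ref{theorem: closed}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\dev}{\mathrm{dev}}

\begin{document}

\title[Manifolds with prescribed diagonalizable cusps]{Convex projective manifolds with prescribed diagonalizable cusps}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Ballas, Cooper, and Leitner sorted the $n$-dimensional generalized cusps into types $0,\dots,n$, and Bobb realized every parameter of type less than $n$ in a cusped convex projective manifold. We realize the remaining, diagonalizable, type in every dimension, with control of all the ends: any non-empty finite list of type $n$ parameters describes the ends of some connected properly convex $n$-manifold. We also obtain irreducible divisible domains with properly embedded codimension-$1$ simplices in every dimension $n\geq3$.
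\end{abstract}

\maketitle

\section{Introduction}

A hyperbolic manifold is a quotient of a round ball in $P(\R^{n+1})$ by a group of projective transformations. Allowing other properly convex domains in place of the ball gives the class of convex projective manifolds. A closed manifold in this class can contain a totally geodesic torus. Benoist showed that in dimension $3$ such tori realize the JSJ decomposition \cite{Benoist}, and cutting along them leaves ends whose holonomy is diagonalizable.

These ends, like the cusps of hyperbolic manifolds, are \textit{generalized cusps} in the sense of Cooper, Long, and Tillmann \cite{CLT}. The classification of Ballas, Cooper, and Leitner \cite{BCL} attaches to each generalized cusp of dimension $n$ a parameter, defined up to scale, in
$$\W^n=\{\psi\in\R^n \mid \psi_1\geq\dots\geq\psi_n\geq0\}.$$
The number of non-zero entries of $\psi$ is the \textit{type} of the cusp. The diagonalizable cusps are those of type $n$. Their parameters form the open dense subset $\W^n_+=\{\psi\in\W^n\mid\psi_n>0\}$.

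Which parameters occur in a convex projective manifold made of a compact core and finitely many generalized cusps? Hyperbolic manifolds give type $0$. Ballas and Marquis obtained type $1$ in all dimensions by bending \cite{BM}. By bending along several orthogonal hypersurfaces, Bobb showed that every $\psi\in\W^n\setminus\W^n_+$ is the parameter of one of the cusps of such a manifold \cite{Bobb}. That paper leaves open both the diagonalizable type and the control of the other ends.

Type $n$ has been realized in small dimensions. For $n=3$ there are the examples of Benoist \cite{Benoist}, of Ballas, Danciger, and Lee \cite{BDL}, and of Blayac and Viaggi \cite{BV}. The Coxeter polytopes of Benoist and of Choi, Lee, and Marquis \cite{CLM} reach dimension $8$; see \cite[Section 1.1]{RSS} for a recent account. We know of no earlier example with $n\geq9$. Our main theorem treats every dimension and every diagonalizable parameter, and it prescribes all of the ends.

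\begin{maintheorem}
Let $n>1$, $k\geq1$, and $\psi^1,\dots,\psi^k\in\W^n_+$. There is a connected properly convex $n$-manifold without boundary which is the union of a compact manifold with boundary and exactly $k$ generalized cusps, the $j$th of which has parameter $\psi^j$. Moreover, the holonomy of the $j$th cusp can be taken to be a lattice in the cusp group $H(\psi^j)$ arbitrarily close to any given one.
\end{maintheorem}

Together with Bobb's theorem, this shows that \emph{every $\psi\in\W^n$ is realized, for every $n>1$}. The case $k=1$ gives one-cusped convex projective manifolds in every dimension. We do not require manifolds to be orientable.

The cusps are obtained by cutting closed manifolds along tori. Bobb asked whether closed manifolds containing such tori exist in high dimensions \cite[Section 6]{Bobb2}, and we answer that question as well.

\begin{closedtheorem}
For each $n\geq3$ and $\psi\in\W^n_+$ there is a closed properly convex $n$-manifold $\Gamma\backslash\Omega$ such that $\Omega$ is irreducible and contains a properly embedded $(n-1)$-simplex whose stabilizer in $\Gamma$ is a lattice in $H(\psi)$.
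\end{closedtheorem}

The closest earlier result in arbitrary dimension is due to Blayac and Viaggi \cite{BV}. Their domains contain properly embedded cones over $(n-2)$-dimensional ellipsoids, and these are simplices only when $n=3$.

The construction starts from an $(n-1)$-torus assembled from parallel slices of a hyperbolic cube. It has a singular hyperbolic metric, and bending along the faces of the cube turns this into a non-singular projective structure with diagonal holonomy. A second bending, along hypersurfaces which meet at angles $\pi/2$ and $\pi/3$, moves the parameter through all of $\W^n_+$. The same local models make sense outside the cube. This allows us to replace each slice by a closed arithmetic $n$-manifold and repeat the gluing.

Several ingredients are borrowed. Projective bending is due to Johnson and Millson \cite{JM}, following Thurston. Kapovich used it to remove cone singularities \cite{Kapovich}; see also \cite{BV,Monroe}. Our local model was suggested by Bobb's observation that a cusp of type $n-1$ has a hyperplane section which is a diagonalizable cusp \cite[Section 9.1]{Bobb}. The matrices of the second bending, and the Bethe ansatz which diagonalizes its holonomy, come from Yang's work \cite{Yang}. The convexity criterion is a version of Koszul's \cite{Koszul}. Replacing cells by pieces of arithmetic manifolds is in the spirit of Charney and Davis \cite{CD}, the use of congruence subgroups to embed hypersurfaces goes back to Millson \cite{Millson}, and the cutting and pasting in Section \ref{section: main} follows Gromov and Piatetski-Shapiro \cite{GPS}.

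\section{Background}

\subsection{Convex projective domains}
An open set $\Omega\subset P(\R^{n+1})$ is \textit{properly convex} if it is the projectivization of an open convex cone which contains no complete affine line. A \textit{properly convex manifold} is a quotient $\Gamma\backslash\Omega$ by a discrete subgroup of $\PGL(n+1,\R)$ acting freely. The domain is \textit{divisible} if it has a compact quotient, and \textit{irreducible} if its cone is not a direct sum of cones of smaller dimension. A simplex in $\Omega$ is \textit{properly embedded} if its boundary lies in $\partial\Omega$.

When $\Gamma\backslash\Omega$ is compact, $\Omega$ is irreducible if and only if no finite-index subgroup of $\Gamma$ preserves a non-zero proper subspace of $\R^{n+1}$ \cite{Vey}.

\subsection{Arithmetic groups}
Let $\K=\mathbb{Q}(\sqrt2)$ and $\OO=\Z[\sqrt2]$, and write $x\mapsto\bar x$ for Galois conjugation. The map $x\mapsto(x,\bar x)$ embeds $\OO$ discretely in $\R^2$, and a non-zero $x\in\OO$ has $|x|\geq1$ or $|\bar x|\geq1$. We use the following classical facts; see \cite{BHC}, in particular Theorem 6.9 there, and \cite{Morris}.

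\begin{theorem}\label{theorem: arithmetic}
Let $q$ be a rational quadratic form of signature $(n+1,1)$, and let $G$ have finite index in $\mathrm{O}(q,\OO)$.
\begin{enumerate}
\item For an integer $d\geq1$, the vectors of $d^{-1}\OO^{n+2}$ on which $q$ takes a given non-zero value form finitely many $G$-orbits.
\item If $f\in\K^{n+2}$ and $q(f)>0>q(\bar f)$, then the stabilizer of $f$ in $G$ is a cocompact lattice in $\mathrm{O}(f^\perp)\cong\mathrm{O}(n,1)$.
\item If every element of $G$ is congruent to $I$ modulo a fixed integer greater than $2$, then $G$ is torsion free.
\end{enumerate}
\end{theorem}

\section{Cusp neighborhoods and groups}

A \textit{generalized cusp} is a properly convex manifold $C\cong\partial C\times\R_{\geq0}$ with compact strictly convex boundary and virtually abelian fundamental group. We need only the type $n$ models of \cite[Section 1]{BCL}. Write points of $\R^{n+1}$ as $(x,t)$ with $x\in\R^n$. For $\psi\in\W^n_+$ put
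\begin{align*}
\Omega(\psi)&=\Big\{[x:1]\ \Big\vert\ x_i>0,\ \sum\psi_i\log x_i\geq0\Big\},\\
H(\psi)&=\Big\{\mathrm{diag}(d_1,\dots,d_n,1)\ \Big\vert\ d_i>0,\ \sum\psi_i\log d_i=0\Big\}\cong\R^{n-1}.
\end{align*}
The quotient of $\Omega(\psi)$ by a lattice in $H(\psi)$ is a generalized cusp with parameter $\psi$. Two lattices are \textit{close} if they have bases which are close.

Let $\Delta=\{[x:0]\mid x_i>0\}$. An embedded two-sided $(n-1)$-torus in a properly convex $n$-manifold will be called a \textit{$\psi$-torus} if, in suitable coordinates, one of its lifts is $\Delta$ and the stabilizer of this lift is a lattice in $H(\psi)$. The following relation between tori and cusps is known \cite{BDL,Bobb2}. We include the argument to keep track of $\psi$.

\begin{lemma}\label{lemma: cutting}
Let $N_1,\dots,N_k$ be disjoint tori in a closed properly convex manifold $\Gamma\backslash\Omega$, with $N_j$ a $\psi^j$-torus. Each component of their complement is properly convex. It is the union of a compact manifold with boundary and one generalized cusp for each side of an $N_j$ which it meets. This cusp has parameter $\psi^j$ and the same holonomy as $N_j$.
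\end{lemma}

\begin{proof}
A lift of $N_j$ is closed in $\Omega$ and open in a hyperplane section of $\Omega$, so it is the whole section. The complementary components of this locally finite family of sections are convex.

Fix $j$, and scale $\psi=\psi^j$ to have sum $1$. The map $[x:t]\mapsto([x:0],\,t/\prod x_i^{\psi_i})$ identifies $\{[x:t]\mid x_i>0\}$ with $\Delta\times\R$, and $H(\psi)$ acts trivially on the second factor. Since $N_j$ is compact and embedded, $\Delta\times[-\eta,\eta]$ covers a collar of $N_j$ for small $\eta$. In the chart $t=1$, the set $\Delta\times(0,\eta]$ is $\{\sum\psi_i\log x_i\geq-\log\eta\}$. This is the image of $\Omega(\psi)$ under a homothety, which commutes with $H(\psi)$. The other side is symmetric.
\end{proof}

\section{Bent structures}\label{section: bent}

Bending a hyperbolic manifold replaces the hyperboloid by a $C^1$ hypersurface made of pieces of hyperboloids. We take this as a definition, because our examples do not start from a non-singular hyperbolic structure.

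\begin{definition}
A \textit{bent form} is a $C^1$ function $Q:\R^{n+1}\to\R$ such that $\R^{n+1}$ is a finite union of convex polyhedral cones with non-empty interior, on each of which $Q$ agrees with a quadratic form of signature $(n,1)$. A \textit{bent structure} on a topological $n$-manifold $Y$ is an atlas of homeomorphisms onto open subsets of hypersurfaces $\{Q=-1\}$, where the bent form $Q$ may depend on the chart, whose transition maps are locally restrictions of elements of $\GL(n+1,\R)$.
\end{definition}

A bent structure has a developing map $\dev:\tilde Y\to\R^{n+1}$ and a holonomy $\rho:\pi_1Y\to\GL(n+1,\R)$. Projectivizing gives a projective structure on $Y$. The next theorem is Koszul's criterion \cite{Koszul} (see also \cite{CLT}). We give a proof because our hypersurfaces are not smooth.

\begin{theorem}\label{theorem: convex}
A closed connected manifold $Y$ of dimension $n\geq1$ with a bent structure is properly convex.
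\end{theorem}

\begin{proof}
Give $X=\tilde Y\times\R_{>0}$ the affine structure with developing map $\Phi(y,s)=s\,\dev(y)$. The function $h(y,s)=s$ is $\sqrt{-Q}$ in charts. Along a non-constant affine segment it is $C^1$ and piecewise smooth. On each smooth piece the reversed Cauchy--Schwarz inequality gives $h''\leq0$, with equality only on radial segments, where $h'\neq0$. Hence $h$ is concave, and $F=-\log h$ is strictly convex, along every such segment.

The group $\pi_1Y\times\R_{>0}$ acts affinely, properly and cocompactly on $X$, and changes $F$ by additive constants. Fix an invariant Riemannian metric. By cocompactness there are $\delta,\eta>0$ such that, for each tangent vector $v$ of length $\delta$ at a point $x$, the segment from $x-v$ to $x+v$ exists in $X$ and
\begin{equation}\label{equation: second difference}
F(x+v)+F(x-v)-2F(x)\geq\eta.
\end{equation}

We claim that a non-constant affine path $\gamma:[0,1)\to X$ on which $F$ is bounded above extends to $[0,1]$. Put $r(s)=\delta/\|\gamma'(s)\|$. If $\gamma$ does not extend, then $r(s)<1-s$ for all $s$. The function $F\circ\gamma$ is convex and bounded above, so it has a finite limit at $1$. Its second difference at $s-r(s),s,s+r(s)$ therefore tends to $0$ as $s\to1$. This contradicts \eqref{equation: second difference}.

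Fix $x\in X$. Let $U\subset\R^{n+1}$ be the set of endpoints of segments from $\Phi(x)$ which lift to segments from $x$, and let $e:U\to X$ give the endpoint of the lift. Then $U$ is open and star-shaped, and $e$ is a continuous section of $\Phi$. Consider a triangle with vertex $\Phi(x)$ whose two sides at that vertex lie in $U$. Let $T_s$ be this triangle scaled by $s\in(0,1]$ about $\Phi(x)$. If $T_s\subset U$, then by convexity $F\circ e$ is bounded on $T_s$ by its maximum on the two given sides. By the claim, the set of $s$ with $T_s\subset U$ is closed in $(0,1]$. It is also open and non-empty. Thus $T_1\subset U$, and $U$ is convex.

Let $y$ lie in the closure of the open set $e(U)$, and choose a neighborhood of $y$ which $\Phi$ maps homeomorphically to a ball $B$. The local inverse agrees with $e$ at some point of the connected set $U\cap B$, hence on all of it. The half-open segment from $\Phi(x)$ to $\Phi(y)$ lies in $U$, and its lift converges to $y$. So $y\in e(U)$. It follows that $e(U)=X$, and $\Phi$ is a homeomorphism onto the convex cone $U$. On a complete line in $U$ the positive concave function $h\circ e$ would be constant, contrary to the strict convexity of $F$.
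\end{proof}

\section{Bending slices of a cube}\label{section: models}

\subsection{Walls, mirrors, and local models}
Fix $n>1$ and a rational number $\tau\in(0,1)$, and put $\lambda=(1+\tau)/(1-\tau)$. On $\R^n\times\R\times\R$ consider the form
$$q(z,w,t)=z_1^2+\dots+z_n^2-nw^2+t^2,$$
with inner product $\langle\cdot,\cdot\rangle$ and hyperboloid $\HH=\{q=-1,\ w>0\}$. We use the vectors
$$f_c=(1,\dots,1,c/n,0),\qquad \beta_a^\pm=(e_a,\pm\tau/n,0),\qquad \alpha_{ab}=(e_a-e_b,0,0).$$
Their orthogonal complements are the \textit{slice} $S_c=\{\sum z_a=cw\}$, the \textit{walls} $\{z_a=\pm\tau w\}$, and the \textit{mirrors} $\{z_a=z_b\}$. The number $c$ ranges over the finite set of irrational numbers
$$\mathcal{C}=\{c\in n\sqrt2+2\tau\Z \mid -n<c<n\}.$$
For $c\in\mathcal C$ we have $\bar c=c-2n\sqrt2<-n$. Since $q(f_c)=n-c^2/n$, this gives
\begin{equation}\label{equation: signs}
q(f_c)>0>q(\bar f_c).
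\end{equation}
In particular $S_c$ has signature $(n,1)$.

Let $r_a$ be the reflection which changes the sign of $z_a$. It carries the wall $z_a=\tau w$ in $S_c$ isometrically to the wall $z_a=-\tau w$ in $S_{c-2\tau}$. The \textit{inner} sides of these walls are $z_a\leq\tau w$ and $z_a\geq-\tau w$, and the other sides are \textit{outer}.

\begin{definition}\label{definition: model}
A \textit{model} is specified by
\begin{enumerate}
\item a number $c\in\mathcal C$ and a set $A\subset\{1,\dots,n\}$ with $c-2\tau|A|\in\mathcal C$;
\item a choice of side, inner or outer, for each $a\in A$;
\item an equivalence relation $\approx$ on $\{1,\dots,n\}$ in which the class of each $a\in A$ consists of the elements of $A$ with the same side as $a$.
\end{enumerate}
For $B\subset A$, let $P_B$ be the cone in $S_{c-2\tau|B|}$ lying on the chosen sides of the walls $z_a=\tau w$ for $a\in A\setminus B$, and $z_a=-\tau w$ for $a\in B$. The space $P$ of the model is obtained by gluing the face $z_a=\tau w$ of $P_B$ to the face $z_a=-\tau w$ of $P_{B\cup\{a\}}$ by $r_a$, for all $B$ and all $a\in A\setminus B$. These faces form the $a$th \textit{wall} of $P$. For distinct $a\approx b$, the \textit{$(a,b)$-mirror} of $P$ is the union of the sets $P_B\cap\{z_a=z_b\}$ over those $B$ which contain both or neither of $a,b$.
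\end{definition}

\subsection{Bending along walls}
Let $D_a\in\GL(n+1,\R)$ multiply $x_a$ by $\lambda$, and put $D_B=\prod_{a\in B}D_a$. The map
$$\xi(z,w,t)=(w+z_1,\dots,w+z_n,t)$$
is an isomorphism $S_c\to\R^{n+1}$ for each $c\in\mathcal C$, since $\sum(w+z_a)=(n+c)w$ on $S_c$. Define $\varphi:P\to\R^{n+1}$ by $\varphi=D_B\xi$ on $P_B$. The definitions agree along walls because $1+\tau=\lambda(1-\tau)$.

\begin{lemma}\label{lemma: walls}
The map $\varphi$ is a homeomorphism, and $Q=q\circ\varphi^{-1}$ is a bent form. If $a\approx b$ are distinct, then $Q$ is symmetric in $x_a$ and $x_b$, and $\varphi$ takes the $(a,b)$-mirror to $\{x_a=x_b\}$, with the side $z_a>z_b$ going to $x_a>x_b$.
\end{lemma}

\begin{proof}
On $P_B$ put $s_a=z_a-\tau w$ for $a\notin B$, and $s_a=z_a+\tau w$ for $a\in B$. These functions agree along walls, and $\sum s_a=(c-n\tau)w$. As $c\neq n\tau$, the functions $(s,t)$ are linear coordinates on each $P_B$. The cones $P_B$ correspond to the $2^{|A|}$ choices of signs of the $s_a$ with $a\in A$. So $(s,t)$ identifies $P$ with $\R^{n+1}$. In these coordinates $\varphi$ is
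$$x_a=(1+\tau)w+\ell_a(s_a),$$
where $\ell_a(s)=\lambda s$ if $a\in A$ and $s$ has the sign corresponding to $a\in B$, and $\ell_a(s)=s$ otherwise. Inverting $\varphi$ amounts to solving
$$(c-n\tau)w-\sum_a\ell_a^{-1}\big(x_a-(1+\tau)w\big)=0$$
for $w$. The left side is continuous and piecewise linear in $w$, with slopes of the form
$$c-n\tau+(n-|B|)(1+\tau)+|B|(1-\tau)=n+c-2\tau|B|>0.$$
So $\varphi$ is bijective. Being linear on each of finitely many closed cones, it is a homeomorphism.

On any slice we have $(\sum z_a)\,dw=w\sum dz_a$, and therefore
$$\tfrac12dq=\sum_a(z_a-w)\,d(w+z_a)+t\,dt.$$
Thus on $\varphi(P_B)$ the derivative $\frac12\partial Q/\partial x_a$ equals $z_a-w$ if $a\notin B$, and $(z_a-w)/\lambda$ if $a\in B$. On the $a$th wall these values are $(\tau-1)w$ and $(-\tau-1)w/\lambda$, which are equal. The other partial derivatives are unaffected by $r_a$. Hence $Q$ is $C^1$.

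If $a\approx b$, exchanging these indices is a symmetry of the model and $\ell_a=\ell_b$. So $Q$ is symmetric in $x_a,x_b$, and $x_a-x_b$ has the sign of $s_a-s_b$.
\end{proof}

\subsection{Bending along mirrors}
Call $u\in\R^n$ \textit{admissible} if $u_{a+1}-u_a>1$ for all $a<n$. For $a\neq b$, let $T_{ab}\in\GL(n+1,\R)$ fix the hyperplane $x_a=x_b$ pointwise and multiply $e_a-e_b$ by
$$\mu_{ab}=\frac{u_a-u_b+1}{u_a-u_b-1}>0.$$
We also regard $u=\infty$ as admissible, with $\mu_{ab}=1$ and $T_{ab}=I$.

We have $T_{ba}=T_{ab}^{-1}$, and matrices with disjoint pairs of indices commute. The remaining relation we need is the Yang--Baxter equation \cite{Yang},
\begin{equation}\label{equation: YB}
T_{ab}T_{ad}T_{bd}=T_{bd}T_{ad}T_{ab}\qquad(a,b,d\text{ distinct}).
\end{equation}
To check it, write $T_{ab}=(u_a-u_b-\Pi_{ab})/(u_a-u_b-1)$, where $\Pi_{ab}$ exchanges $x_a$ and $x_b$, and expand the numerators. The terms of degree at most one in the $\Pi$'s agree. On each side the quadratic term is $u_a-u_d$ times the sum of the two $3$-cycles, and the cubic term is $-\Pi_{ad}$.

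\begin{lemma}\label{lemma: mirrors}
Given a model and an admissible $u$, there is a homeomorphism $\Psi$ of $\R^{n+1}$ which is linear on each chamber of the arrangement $\{x_a=x_b\}_{a\approx b,\,a\neq b}$, and whose matrix is multiplied on the right by $T_{ab}$ on crossing from $x_a<x_b$ to $x_a>x_b$. The function $Q\circ\Psi^{-1}$ is a bent form.
\end{lemma}

\begin{proof}
Put $\Psi=I$ on one chamber, and extend by the crossing rule. By the Coxeter presentation of a product of symmetric groups, the three kinds of relations above make this well defined. It is continuous because $T_{ab}$ fixes $\{x_a=x_b\}$.

Each linear piece has positive determinant. So $\Psi$ is proper and finite-to-one, and its local degree at every point is at least $1$, as one sees by counting preimages of nearby generic values. Replacing $u$ by $su$, for $1\leq s\leq\infty$, gives a proper homotopy to the identity. Thus $\Psi$ has degree $1$, each point has exactly one preimage, and $\Psi$ is a homeomorphism.

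If $a\approx b$ and $x_a=x_b$, then $dQ_x(e_a-e_b)=0$ by symmetry, so $dQ_x\circ T_{ab}=dQ_x$. The matrices of $\Psi$ on two closed chambers containing $x$ differ on the right by a product of such $T_{ab}$. They therefore give the same differential for $Q\circ\Psi^{-1}$ at $\Psi(x)$.
\end{proof}

\subsection{Assembling the models}

\begin{definition}
A \textit{model atlas} on an $n$-manifold consists of homeomorphisms onto open subsets of the hypersurfaces $\{q=-1\}\subset P$ of models. The transition maps must preserve walls and mirrors, be local isometries away from the walls, and preserve the following \textit{labels}: the element of $\mathcal C$ indexing the slice of each piece, the index of each wall, and the indices $a,b$ of each mirror together with its side $z_a>z_b$.
\end{definition}

\begin{lemma}\label{lemma: atlas}
For each admissible $u$, composing the charts of a model atlas with the maps $\Psi\varphi$ gives a bent structure.
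\end{lemma}

\begin{proof}
We must show that the new transition maps are locally linear. This holds away from walls and mirrors, since isometries of hyperboloids are linear.

Consider a point on exactly one wall or mirror, and take the unit normal vectors on its two sides, both pointing in the direction of crossing. We claim that their images under $\Psi\varphi$ are proportional, with a ratio depending only on the labels. For a mirror the ratio is $\mu_{ab}$. For a wall, the linear maps on the two sides are $\xi|_{S_c}$ and $D_a\xi|_{S_{c-2\tau}}$, followed by a common linear map; here $a$ and $c$ are given by the labels. The two images are proportional because the bent form is $C^1$: each spans the line annihilated by its differentials along the wall. This proves the claim.

Near such a point a transition map is therefore given by two linear maps which agree on a hyperplane and on a transverse vector, so they are equal. The points on two or more walls or mirrors form a polyhedral set of codimension at least $2$. Its complement is dense and does not become locally disconnected, so the transition maps are linear near these points as well.
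\end{proof}

\section{Analysis of a bent torus}\label{section: torus}

\subsection{The torus and its holonomy}
Choose $\delta>0$ with $\delta^2<n(1-\tau^2)$, and put
$$N=\Big\{z\in(\R/2\tau\Z)^n\ \Big\vert\ \sum z_a\equiv n\sqrt2\Big\},\qquad \mathcal N=N\times(-\delta,\delta).$$
Represent $z$ in the cube $[-\tau,\tau]^n$ and rescale $(z,1,t)$ to lie in $\HH$. The result lies in the slice $S_c$ with $c=\sum z_a\in\mathcal C$, and opposite faces of the cube are identified by the $r_a$. This gives $\mathcal N$ a model atlas. At $(z,t)$ we take $A=\{a\mid z_a\equiv\tau\}$, all sides inner, and $a\approx b$ when $z_a\equiv z_b$.

The universal cover of $N$ is $\tilde N=\{\zeta\in\R^n\mid\sum\zeta_a=n\sqrt2\}$. Its deck group is $\Lambda=\{m\in\Z^n\mid\sum m_a=0\}$, acting by $\zeta\mapsto\zeta+2\tau m$. Let $\dev_u$ and $\rho_u$ be the developing map and holonomy of the bent structure on $\mathcal N$ given by Lemma \ref{lemma: atlas}. The maps $\varphi$ and $\Psi$ commute with $t\mapsto-t$, so this reflection preserves the structure. Restricting to $t=0$ gives a bent structure on $N$.

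\begin{lemma}\label{lemma: holonomy}
We may take $\rho_u(m)=\prod_aK_a^{m_a}$, where the $K_a$ are the commuting matrices
$$K_a=T_{a,a-1}\cdots T_{a,1}\,D_a\,T_{a,n}\cdots T_{a,a+1}.$$
\end{lemma}

\begin{proof}
Write $\zeta=z+2\tau m$ with $z$ in the cube and $m\in\Z^n$. From the definition of $\varphi$,
$$\dev_\infty(\zeta,t)=\frac{\big(\lambda^{m_1}(1+z_1),\dots,\lambda^{m_n}(1+z_n),\,t\big)}{\sqrt{n-|z|^2-t^2}}.$$
The map $\zeta_a\mapsto\lambda^{m_a}(1+z_a)$ is an increasing homeomorphism $\R\to\R_{>0}$. So $\dev_\infty(\tilde N)$ meets each ray of the positive orthant in $\R^n$ exactly once, and the mirrors develop into the hyperplanes $x_a=\lambda^jx_b$, for $j\in\Z$.

It follows that $\dev_u=\hat\Psi\circ\dev_\infty$, where $\hat\Psi:\R_{>0}^n\times\R\to\R^{n+1}$ is linear on each chamber of this arrangement. Its matrix is multiplied on the right by $D_a^jT_{ab}D_a^{-j}$ on crossing from $x_a<\lambda^jx_b$ to $x_a>\lambda^jx_b$. Here we use that $T_{ab}$ commutes with $D_aD_b$, and with $D_d$ for $d\neq a,b$. The map $\hat\Psi D_a$ obeys the same crossing rule, so $\hat\Psi D_a=K_a\hat\Psi$ for some matrix $K_a$. These matrices commute because the $D_a$ do, and the formula for $\rho_u$ follows.

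Normalize $\hat\Psi$ to be the identity on the chamber $x_1>\dots>x_n>x_1/\lambda$. Start at a point $x$ of this chamber, and increase its $a$th coordinate until reaching $D_ax$. The path crosses $x_a=x_b$ for $b=a-1,\dots,1$, and then $x_a=\lambda x_b$ for $b=n,\dots,a+1$. So the matrix $K_aD_a^{-1}$ of $\hat\Psi$ at $D_ax$ is $T_{a,a-1}\cdots T_{a,1}D_aT_{a,n}\cdots T_{a,a+1}D_a^{-1}$.
\end{proof}

Each $K_a$ fixes the last basis vector and preserves $\R^n=\{t=0\}$. Suppose that $u\neq\infty$, and consider the equation
\begin{equation}\label{equation: Bethe}
\prod_{a=1}^n\theta_a(v)=\lambda,\qquad\text{where }\ \theta_a(v)=1+\frac1{u_a-v}.
\end{equation}
The product runs from $1$ to $\infty$ on $(-\infty,u_1)$, and from $0$ to $\infty$ on each interval $(u_{i-1}+1,u_i)$. After clearing denominators the equation has degree $n$. So its solutions are $v_1<\dots<v_n$, one in each of these intervals, and every $\theta_a(v_i)$ is positive.

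\begin{lemma}\label{lemma: eigenvalues}
There is a basis $X_1,\dots,X_n$ of $\R^n$ with $K_aX_i=\theta_a(v_i)X_i$ for all $a$ and $i$.
\end{lemma}

\begin{proof}
Fix a solution $v$ of \eqref{equation: Bethe}, and put $p_a=v-u_a$, so that $\theta_a=(p_a-1)/p_a$. For an ordering $\pi$ of the indices, let $X^\pi$ be the vector whose $a$th coordinate is $p_a^{-1}\prod\theta_b$, the product being over all $b$ which come after $a$ in $\pi$.

Suppose that $b$ immediately follows $a$. Exchanging them affects only the coordinates $(x_a,x_b)$, and up to a common factor it changes these from $(p_b-1,p_a)$ to $(p_b,p_a-1)$. The sum is unchanged, and the difference passes from $u_a-u_b-1$ to $u_a-u_b+1$. So the exchange is effected by $T_{ab}$. Next suppose that $a$ is last in $\pi$, and let $\pi'$ be obtained by moving $a$ to the front. Then \eqref{equation: Bethe} gives $D_aX^\pi=\theta_aX^{\pi'}$.

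Now apply the factors of $K_a$, from right to left, to $X=X^{(1,\dots,n)}$. They move $a$ to the end, then to the front, and then back to its place. So $K_aX=\theta_aX$. The $n$ non-zero vectors obtained from $v_1,\dots,v_n$ are independent because the numbers $\theta_1(v_i)$ are distinct.
\end{proof}

\subsection{Varying the cusp parameter}
Put $\epsilon=\log\lambda$, which tends to $0$ with $\tau$. Let $\Theta$ be the matrix with entries $\Theta_{ia}=\log\theta_a(v_i)$. For $u=\infty$, where $K_a=D_a$, put $X_i=e_i$ and $\Theta=\epsilon I$. In both cases every row of $\Theta$ has sum $\epsilon$, and the logarithms of the eigenvalues of $\rho_u(m)$ on $\R^n$ are the entries of $\Theta m$.

\begin{lemma}\label{lemma: parameters}
Let $\psi\in\W^n_+$ have sum $n$. For every sufficiently small $\epsilon$ there is an admissible $u$ such that $\Theta$ is invertible, its entries are $O(\epsilon)$, and $\sum_i\psi_i\Theta_{ia}=\epsilon$ for all $a$.
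\end{lemma}

\begin{proof}
If $\psi=(1,\dots,1)$, take $u=\infty$. Otherwise we take $u=U/\epsilon$, where $U_1=0$ and the gaps $g_a=U_{a+1}-U_a>0$ are to be chosen. We first study the limit $\epsilon\to0$.

Let $R(V)=\sum_a(U_a-V)^{-1}$. The equation $R=1$ has simple roots $V_1<U_1<V_2<\dots<V_n<U_n$. The Cauchy matrix $C_{ia}=(U_a-V_i)^{-1}$ is invertible, and its rows have sum $1$. Put $\chi_i=1/R'(V_i)>0$. Evaluating the partial fraction expansion
$$\frac1{1-R(V)}=1+\sum_i\frac{\chi_i}{V_i-V}$$
at $V=U_a$ gives $\sum_i\chi_iC_{ia}=1$. Summing over $a$ gives $\sum\chi_i=n$.

For a vector $y$ with sum $n$, put $\nu_a(y)=\sum_{i>a}(1-y_i)$, so that $\nu_n=0$. For $1\leq a<n$, whenever the denominator is non-zero, put
$$\kappa_a(y)=\frac{\nu_a(y)}{1+\nu_{a+1}(y)}=1-\frac{y_{a+1}}{1+\nu_{a+1}(y)}.$$
These numbers determine $\nu_{n-1},\dots,\nu_1$ in turn, and so they determine $y$. As $\psi$ is non-increasing and non-constant, $\nu_a(\psi)>0$ for $1\leq a<n$. Its entries are positive, so $0<\kappa_a(\psi)<1$.

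The two identities for $C$ give
\begin{equation}\label{equation: deficit}
\nu_a(\chi)=\sum_{i\leq a<b}\chi_iC_{ib}-\sum_{b\leq a<i}\chi_iC_{ib}.
\end{equation}
Since $C_{ib}$ is positive for $i\leq b$ and negative for $i>b$, we have $\nu_a(\chi)\geq0$. Also $\chi_{a+1}\leq(U_{a+1}-V_{a+1})^2\leq g_a^2$. Hence
$$\kappa_a(\chi)\geq1-g_a^2.$$
On the other hand, $R(V_{a+1})=1$ implies $U_{a+1}-V_{a+1}\leq n$. If $g_a>n$, every $C_{ib}$ in \eqref{equation: deficit} therefore has absolute value at most $1/(g_a-n)$, and
$$\kappa_a(\chi)\leq\nu_a(\chi)\leq\frac{n^2}{g_a-n}.$$
We can thus choose $0<g_-<g_+$ so that, on the cube of gaps $[g_-,g_+]^{n-1}$, each function $\kappa_a(\chi)-\kappa_a(\psi)$ is positive on the face $g_a=g_-$ and negative on the face $g_a=g_+$.

For $\epsilon<g_-$, the vector $u=U/\epsilon$ is admissible throughout this cube. With $v=V/\epsilon$, equation \eqref{equation: Bethe} becomes
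$$\frac1\epsilon\Big(\prod_a(U_a+\epsilon-V)-e^\epsilon\prod_a(U_a-V)\Big)=0.$$
As $\epsilon\to0$, the coefficients of this polynomial converge to those of $(R(V)-1)\prod_a(U_a-V)$, uniformly on the cube. So $\epsilon v_i\to V_i$ and $\Theta/\epsilon\to C$ uniformly. For small $\epsilon$, then, $\Theta$ is invertible with entries $O(\epsilon)$. The solution $\chi^\epsilon$ of $\sum_i\chi^\epsilon_i\Theta_{ia}=\epsilon$ has sum $n$, is continuous in the gaps, and is uniformly close to $\chi$. Hence the functions $\kappa_a(\chi^\epsilon)-\kappa_a(\psi)$ have the same signs on the faces as before. By the Poincar\'e--Miranda theorem they have a common zero, and there $\chi^\epsilon=\psi$.
\end{proof}

\begin{lemma}\label{lemma: torus}
Let $\psi\in\W^n_+$. For every sufficiently small $\tau$ there are an admissible $u$ and a basis of $\R^n$ in which $\rho_u$ maps $\Lambda$ isomorphically to a lattice in $H(\psi)$, and $\tilde N$ develops homeomorphically onto $\Delta$. This lattice is generated by elements at distance $O(\tau)$ from the identity.
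\end{lemma}

\begin{proof}
Scale $\psi$ to have sum $n$, take $u$ from Lemma \ref{lemma: parameters}, and use the basis $X_i$. The invertible matrix $\Theta$ carries the hyperplane $\sum m_a=0$ to $\psi^\perp$, and $\epsilon=O(\tau)$. This proves the assertions about $\rho_u$.

By Theorem \ref{theorem: convex}, $\tilde N$ develops homeomorphically onto the rays of an invariant open convex cone in $\R^n$ whose closure contains no line. After changing the signs of some $X_i$, this cone meets the positive orthant. For each $i$, the lattice has an element whose $i$th eigenvalue on $\R^n$ is strictly the largest. Iterating it shows that $X_i$ lies in the closure of the cone. If the cone had a point with negative $i$th coordinate, then $-X_i$ would also lie in the closure, which is impossible. So the cone is the positive orthant.
\end{proof}

\section{Examples from Arithmetic Manifolds}\label{section: arithmetic}

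We now place $\mathcal N$ in a closed manifold with a model atlas. The construction depends on $\tau$ but not on $u$.

We begin with two auxiliary hyperplanes, which will be used to join different examples together. Choose $c_*\in\mathcal C$ and distinct points $p_1,p_2\in\HH\cap S_{c_*}$ which represent points of $N$ on no wall or mirror. Let $e_t=(0,0,1)$. The geodesic ray from $p_i$ in the direction $e_t$ ends at $[p_i+e_t]$, which lies on no wall or mirror. As $s$ increases to $1$, the hyperplane of $\HH\cap S_{c_*}$ orthogonal to $sp_i+e_t$ crosses this ray and shrinks to its endpoint. By density we can therefore choose spacelike vectors $\sigma_1,\sigma_2\in S_{c_*}\cap\K^{n+2}$ such that, inside $\HH\cap S_{c_*}$,
\begin{itemize}
\item $\sigma_i^\perp$ crosses the $i$th ray and misses the other;
\item $\sigma_1^\perp$ and $\sigma_2^\perp$ miss each other, the walls, the mirrors, and (after decreasing $\delta$) the set $|t|\leq\delta w$.
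\end{itemize}
Each $\sigma_i$ has non-zero $t$-coordinate and is not a multiple of $e_t$. Let $J_i$ be the segment of the $i$th ray from $p_i$ to $\sigma_i^\perp$, and let $E$ be the compact set
$$E=J_1\cup J_2\cup\{(z,w,t)\in\HH\mid |z_a|\leq\tau w\text{ for all }a,\ |t|\leq\delta w\}.$$

The \textit{standard vectors} for $c\in\mathcal C$ are the $\beta_a^\pm$ and the $\alpha_{ab}$, together with $\sigma_1,\sigma_2$ if $c=c_*$. Choose an integer $d\geq1$ so that these vectors and all the $f_c$ lie in $d^{-1}\OO^{n+2}$. Let $L\geq3$ be an integer, and let $G$ be the group of elements of $\mathrm O(q,\OO)$ which preserve $\HH$ and are congruent to $I$ modulo $dL$. Each $r_a$ normalizes $G$.

\begin{definition}
A \textit{copy} of $v\in d^{-1}\OO^{n+2}$ is a vector $v'\in v+L\OO^{n+2}$ with $q(v')=q(v)$. If $f$ is a copy of $f_c$, an \textit{$f$-copy} of a standard vector $v$ is a copy $v'$ with $\langle v',f\rangle=\langle v,f_c\rangle$.
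\end{definition}

The group $G$ permutes the copies of each vector. Put
$$\tilde M_c=\{(f,p)\mid f\text{ is a copy of }f_c,\ p\in\HH\cap f^\perp\},\qquad M_c=G\backslash\tilde M_c,$$
where the set of copies has the discrete topology. By \eqref{equation: signs} and Theorem \ref{theorem: arithmetic}, $M_c$ is a closed hyperbolic $n$-manifold, possibly disconnected. An $f$-copy $v'$ \textit{passes through} $(f,p)$ if $\langle v',p\rangle=0$.

\begin{lemma}[Controlling intersections]\label{lemma: congruence}
The hyperplanes in $\tilde M_c$ defined by $f$-copies of standard vectors form a locally finite family. If $L$ is sufficiently large, the following hold for every $c\in\mathcal C$.
\begin{enumerate}
\item Let $v_1,\dots,v_l$ be standard vectors, not necessarily distinct, with $f$-copies $v_i'$ passing through $(f,p)\in\tilde M_c$. Then there is $g\in\mathrm O(q,\R)$ preserving $\HH$ with $gf=f_c$ and $gv_i'=v_i$ for all $i$.
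\item An $f_c$-copy of a standard vector $v$ which passes through a point $(f_c,p)$ with $p\in E$ is equal to $v$. The set of these points injects into $M_c$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $f$. The $f$-copies $v'$ of $v$ which are orthogonal to some point of a compact subset of $\HH$ are bounded, since $q(v')$ is fixed. Their conjugates are also bounded, having fixed norm and fixed inner product with the timelike vector $\bar f$. This gives local finiteness. For $f=f_c$ and the compact set $E$, the bounds do not depend on $L$. So $v'-v\in L\OO^{n+2}$ vanishes when $L$ is large. Similarly, if $\gamma\in G$ fixes $f_c$ and $\gamma E$ meets $E$, then $\gamma$ and $\bar\gamma$ are bounded independently of $L$, and $\gamma=I$ when $L$ is large. This proves (2).

For (1), project each $v_i'$ orthogonally to $f^\perp$. The projection has the same norm as the projection of $v_i$ to $f_c^\perp$. It lies in the positive definite space $p^\perp$, and its conjugate lies in the positive definite space $\bar f^\perp$. By the Cauchy--Schwarz inequality, $\langle v_i',v_j'\rangle$ and its conjugate are bounded independently of $L$, $f$ and $p$. But
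$$\langle v_i',v_j'\rangle-\langle v_i,v_j\rangle\in(L/d)\OO,$$
so this difference vanishes when $L$ is large.

The families $(f,v_1',\dots,v_l')$ and $(f_c,v_1,\dots,v_l)$ thus have the same Gram matrix. The first spans a subspace of $p^\perp$, which is non-degenerate. The radical of the span of the second is defined over $\K$ and consists of null vectors of $f_c^\perp$. It is zero, because $\bar f_c^\perp$ is definite. So the two families correspond under an isometry of their spans, and Witt's theorem extends this to $g$. If $g$ does not preserve $\HH$, compose it with $-1$ on the orthogonal complement of the span.
\end{proof}

Fix such an $L$. We record three consequences of part (1).
\begin{enumerate}
\item[(a)] At most one $f$-copy of a given standard vector passes through a point. So each standard vector defines a closed, embedded, co-oriented, totally geodesic hypersurface of $M_c$, possibly empty or disconnected. We call those defined by the $\beta_a^\pm$ and the $\alpha_{ab}$ the \textit{walls} and \textit{mirrors} of $M_c$.
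\item[(b)] These hypersurfaces meet only if the corresponding standard hyperplanes meet in $\HH\cap S_c$. In particular, the walls of $\beta_a^+$ and $\beta_a^-$ are disjoint.
\item[(c)] In the situation of (1), any integer combination of $f$ and the $v_i'$ is a copy of the same combination of $f_c$ and the $v_i$, and this correspondence preserves inner products.
\end{enumerate}

\begin{theorem}\label{theorem: existence}
There is a closed connected $n$-manifold $Y$ with a model atlas which has the following properties.
\begin{enumerate}
\item $Y$ contains $\mathcal N$, with its model atlas, as an open subset.
\item $Y$ contains disjoint, closed, connected, two-sided, totally geodesic hypersurfaces $\Sigma_1,\Sigma_2$ which miss $\mathcal N$, the walls and the mirrors. The arc $J_i$ leaves $N$ on the side $t>0$ and ends on $\Sigma_i$. Its interior misses $N$, $\Sigma_1$, $\Sigma_2$, the walls and the mirrors.
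\item There is a homomorphism $\pi_1Y\to\Lambda$ which is the identity on $\pi_1N=\Lambda$ and is trivial on each $\pi_1\Sigma_i$.
\end{enumerate}
\end{theorem}

\begin{proof}
\textit{The gluing.} Cut the disjoint union of the $M_c$ along all walls. A point of the resulting compact space is a point of some $M_c$, together with a side of each wall through it. The inner side of a copy $\beta'$ of $\beta_a^\pm$ is $\pm\langle\beta',\cdot\rangle\leq0$.

If an $f$-copy $\beta'$ of $\beta_a^\pm$ passes through $(f,p)\in\tilde M_c$, put
$$\iota_a(f,p)=\big(r_a(f-2\beta'),\,r_ap\big).$$
We have the identities
$$r_a(f_c-2\beta_a^\pm)=f_{c\mp2\tau},\qquad -r_a\beta_a^\pm=\beta_a^\mp.$$
By (c), $r_a(f-2\beta')$ is a copy of $f_{c\mp2\tau}$. It is non-zero by Lemma \ref{lemma: congruence}(1) and orthogonal to $r_ap$, so it has positive norm. Hence $c\mp2\tau\in\mathcal C$ and $\iota_a(f,p)\in\tilde M_{c\mp2\tau}$. Again by (c), the copy $-r_a\beta'$ of $\beta_a^\mp$ defines a wall through this point, and applying $\iota_a$ a second time returns $(f,p)$. Since $r_a$ normalizes $G$, the map $\iota_a$ descends to an isometry from the $\beta_a^\pm$ wall of $M_c$ onto the $\beta_a^\mp$ wall of $M_{c\mp2\tau}$.

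Let $v$ be a wall or mirror vector which does not involve the index $a$, so that $r_av=v$. By (c), an $f$-copy $v'$ of $v$ through $(f,p)$ gives the copy $r_av'$ through $\iota_a(f,p)$, and conversely. Suppose that the walls through $(f,p)$ are given by $\beta'_a$, for $a\in A$. It follows that the maps $\iota_a$, for $a\in A$, can be applied in any order. The composite over a subset $B\subset A$ is
$$\iota_B(f,p)=\Big(r_B\big(f-2\textstyle\sum_{a\in B}\beta_a'\big),\ r_Bp\Big),\qquad r_B=\prod_{a\in B}r_a.$$
Glue the cut-open space to itself by the maps $\iota_a$, keeping each choice of side, inner or outer, unchanged. The equivalence relation is closed, so the quotient $Y'$ is compact and Hausdorff. Its walls are the images of the walls. Its mirrors are the closures of the images of those mirror points which lie on no wall.

\textit{The local models.} A point $y\in Y'$ on the walls indexed by $A$ has $2^{|A|}$ representatives, distinguished by the signs of these walls. Take the representative $(f,p)\in\tilde M_c$ for which all signs are $+$. Apply Lemma \ref{lemma: congruence}(1) to all walls and mirrors through it, obtaining $g$. The isometry $r_Bgr_B$ carries $\iota_B(f,p)$ to the point $r_Bgp$ of $S_{c-2\tau|B|}$, and carries the walls through it to those which bound $P_B$. Under these isometries the gluing maps become the $r_a$. So a neighborhood of $y$ is identified with a neighborhood of $gp$ in $\{q=-1\}\subset P$, where $P$ is built from $c$, $A$, and the sides chosen at $y$.

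It remains to identify the mirrors near $y$. For distinct $a,b\notin A$, declare $a\approx b$ if an $(a,b)$-mirror passes through $(f,p)$. This defines an equivalence relation, by (c) and the identity $\alpha_{ab}+\alpha_{bb'}=\alpha_{ab'}$. Such a mirror passes through every representative of $y$, and it becomes $\{z_a=z_b\}$ in every $P_B$.

Now let $a\in A$. Since $\alpha_{ab}=\beta_a^\pm-\beta_b^\pm$, it follows from (c) that an $(a,b)$-mirror passes through $\iota_B(f,p)$ exactly when $b\in A$ and $B$ contains both or neither of $a,b$. In that case it becomes $\{z_a=z_b\}$, by (a). This hyperplane meets the interior of $P_B$ if $a$ and $b$ have the same side. If their sides differ, it meets $P_B$ only inside the walls, and contributes no mirror of $Y'$. So the mirrors near $y$ are exactly those of Definition \ref{definition: model}. All these identifications preserve the metric and the labels, so they form a model atlas on $Y'$.

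\textit{The three properties.} On points $(f_c,p)$ lying on a standard wall, $\iota_a$ is $(f_c,p)\mapsto(f_{c\mp2\tau},r_ap)$. By Lemma \ref{lemma: congruence}(2), taking inner sides gives an open embedding $\mathcal N\to Y'$ which respects the model atlases. Let $Y$ be the component containing its image. Let $\Sigma_i$ be the component of the hypersurface of $\sigma_i$ which contains the end of $J_i$. Property (2) follows from (a), (b), and Lemma \ref{lemma: congruence}(2).

For each $a$, the walls with index $a$ form a closed hypersurface of $Y$, co-oriented in the direction in which the label $c$ drops by $2\tau$. Intersection numbers with these hypersurfaces define a homomorphism $\pi_1Y\to\Z^n$. Its image lies in $\Lambda$, because $c$ returns to its initial value along a loop. It is the identity on $\pi_1N$, and it vanishes on loops which miss the walls.
\end{proof}

\section{Producing Examples of Diagonalizable Cusps}\label{section: main}

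We first treat the closed manifolds, and then modify them so that cutting leaves exactly the required ends.

\begin{theorem}\label{theorem: closed}
For each $n\geq3$ and $\psi\in\W^n_+$ there is a closed properly convex $n$-manifold $\Gamma\backslash\Omega$ such that $\Omega$ is irreducible and contains a properly embedded $(n-1)$-simplex whose stabilizer in $\Gamma$ is a lattice in $H(\psi)$.
\end{theorem}

\begin{proof}
Choose $\tau$ and $u$ by Lemma \ref{lemma: torus}. Give the manifold $Y$ of Theorem \ref{theorem: existence} the bent structure of Lemma \ref{lemma: atlas}. By Theorem \ref{theorem: convex}, $Y=\Gamma\backslash\Omega$ is properly convex, and $N$ is a $\psi$-torus in $Y$. Its lift $\Delta$ is closed in $\Omega$, hence properly embedded.

Suppose that a non-zero proper subspace $V\subset\R^{n+1}$ is preserved by a finite-index subgroup of $\Gamma$. All entries of $\psi$ are positive, so the $n+1$ diagonal characters of $H(\psi)$ are distinct on any lattice. Therefore $V$ is a coordinate subspace.

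Develop along $J_1$, starting from $\Delta$. Neither $J_1$ nor $\Sigma_1$ meets a wall or mirror, so the developing map along them is given by a single linear isomorphism $S_{c_*}\to\R^{n+1}$. It takes $e_t$ to the last basis vector and preserves the coordinate $t$. Under this isomorphism, $\pi_1\Sigma_1$ fixes $\sigma_1$ and acts on $\sigma_1^\perp\cap S_{c_*}$ as a cocompact lattice in $\mathrm O(n-1,1)$. As $n\geq3$, the Borel density theorem shows that $V$ is the image of either $\R\sigma_1$ or $\sigma_1^\perp\cap S_{c_*}$. The first is not a coordinate line, because $\sigma_1$ has non-zero $t$-coordinate and is not a multiple of $e_t$. The second contains the end of $J_1$. This is a positive combination of $p_1$ and $e_t$, so all coordinates of its image are non-zero. Both cases are impossible, and $\Omega$ is irreducible.
\end{proof}

\begin{theorem}[Main Theorem]\label{theorem: main}
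Let $n>1$, $k\geq1$, and $\psi^1,\dots,\psi^k\in\W^n_+$. There is a connected properly convex $n$-manifold without boundary which is the union of a compact manifold with boundary and exactly $k$ generalized cusps, the $j$th of which has parameter $\psi^j$. Moreover, the holonomy of the $j$th cusp can be taken to be a lattice in the cusp group $H(\psi^j)$ arbitrarily close to any given one.
\end{theorem}

\begin{proof}
Choose $\tau$ small enough that Lemma \ref{lemma: torus} applies to every $\psi^j$. It gives parameters $u^j$ and holonomies $\rho_j:\Lambda\to H(\psi^j)$. Every element of $H(\psi^j)\cong\R^{n-1}$ is within $O(\tau)$ of $\rho_j(2\Lambda)$. So for small $\tau$ we can approximate a basis of the given lattice by independent elements of $\rho_j(2\Lambda)$. They generate $\rho_j(\Lambda_j)$ for a finite-index subgroup $\Lambda_j<2\Lambda$.

Take $Y$ from Theorem \ref{theorem: existence}. Let $Y_j$ be the finite cover corresponding to the preimage of $\Lambda_j$ under $\pi_1Y\to\Lambda$, and give it the bent structure with parameter $u^j$. The preimage $N_j$ of $N$ is connected, with fundamental group $\Lambda_j$. Lift $J_1$ and $J_2$ to $Y_j$. The lifts start on the positive side $t>0$ of $N_j$, and end on hypersurfaces $\Sigma_{1,j}$ and $\Sigma_{2,j}$ which project isometrically to $\Sigma_1$ and $\Sigma_2$.

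Cut the disjoint union of the $Y_j$ along all the $\Sigma_{i,j}$. For each $i$ this creates $2k$ boundary components isometric to $\Sigma_i$. Let $\partial_{i,j}$ be the one at the end of the lift of $J_i$ to $Y_j$. For each $j<k$, glue $\partial_{i,j}$ isometrically to $\partial_{i,j+1}$, where $i\equiv j\pmod 2$. For each $i$ an even number of boundary components remain, and we glue these isometrically in pairs. Near the cuts the bent structures are ordinary hyperbolic structures, so the result is a closed manifold with a bent structure. The lifted arcs show that the positive sides of all the $N_j$ lie in one component of the complement of $\bigcup N_j$.

Cut along the $N_j$, and let $X$ be this component. It is compact, and its boundary consists of the $k$ positive sides and possibly some negative sides. We close up the latter as follows. Half of a basis vector of $\Lambda_j$ is an element $m\in\Lambda\setminus\Lambda_j$ with $2m\in\Lambda_j$. The map $(\zeta,t)\mapsto(\zeta+2\tau m,-t)$ induces a free involution of $N_j\times(-\delta,\delta)$ which preserves the bent structure. The quotient is $N_j\times(-\delta,0]$ with its boundary glued to itself. Substitute this quotient for the collar of each negative boundary component of $X$. We obtain a compact connected manifold $X'$ whose boundary consists of the $k$ positive sides alone.

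Since $t\mapsto-t$ preserves the bent structure near each $N_j$, the double of $X'$ has a bent structure. It is properly convex by Theorem \ref{theorem: convex}, and in it $N_j$ is a $\psi^j$-torus with holonomy $\rho_j(\Lambda_j)$. By Lemma \ref{lemma: cutting}, the interior of $X'$ is the required manifold.
\end{proof}

\section{Further questions}

Theorem \ref{theorem: main} prescribes all of the ends only when they are diagonalizable. Does it hold for an arbitrary list of parameters in $\W^n$? Our method cuts a closed manifold along codimension-$1$ simplices, and this always produces ends of type $n$ \cite{Bobb2}.

The examples of \cite{BM,Bobb} are deformations of finite-volume hyperbolic manifolds. Ours are not constructed in that way, and we do not know whether, in every dimension, some hyperbolic manifold deforms so as to acquire a type $n$ cusp. We also realize only a dense set of lattices in each $H(\psi)$, and it would be interesting to know whether every lattice occurs.

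Finally, Blayac and Viaggi ask for irreducible, non-symmetric, non-strictly convex divisible domains in all high dimensions whose dividing groups are hyperbolic relative to abelian subgroups \cite{BV}. The groups of Theorem \ref{theorem: closed} are natural candidates, but we have not proved that they are relatively hyperbolic.

\end{document}
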